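\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\inp}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\title{\bf Sub-Gaussian Matrices on Sets:\\ A Short Proof of the Optimal Tail Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random matrix with independent, isotropic, sub-Gaussian rows nearly preserves the length of every vector in a set of small Gaussian width. Jeong, Li, Plan and Y{\i}lmaz showed that the distortion grows at most like $K\sqrt{\log K}$ in the sub-Gaussian norm $K$ of the rows, also when the matrix is multiplied on the left by a fixed matrix. Their proof goes through refined Bernstein and Hanson-Wright inequalities and two increment lemmas.

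We give a short proof of their theorem in full generality which uses none of these. We condition on the event that one vector is badly distorted, and split its image into a small predictable part and a part with orthogonal coordinates. Jensen's inequality and the triangle inequality then bound both tails. A deterministic inequality on five points converts this into a bound on increments, and the majorizing measure theorem is applied as before. The refined Hanson-Wright inequality is recovered as a by-product.
\end{abstract}

\section{Introduction}
Many guarantees in compressed sensing, sketching and dimension reduction come down to one estimate: a random matrix, suitably scaled, changes the length of each vector in a given set only slightly. The matrices that are cheapest to apply are sparse, and after normalization their rows have large sub-Gaussian norm. It therefore matters how the estimate depends on this norm.

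We begin with the definitions. The sub-Gaussian norms of a random variable $\xi$ and of a random vector $a\in\R^n$ are
\[
\|\xi\|_{\psi_2}:=\inf\{t>0:\E e^{\xi^2/t^2}\le 2\},\qquad
\|a\|_{\psi_2}:=\sup_{\|x\|_2=1}\|\inp{a}{x}\|_{\psi_2}.
\]
The few properties of this norm that we need are in Appendix~\ref{app}. A random matrix $A\in\R^{m\times n}$ is \emph{isotropic and sub-Gaussian with parameter $K$} if its rows $A_i^T$ are independent, $\E A_iA_i^T=I_n$, and $\max_i\|A_i\|_{\psi_2}=K<\infty$. The size of a nonempty bounded set $T\subset\R^n$ is measured by
\[
w(T):=\E\sup_{x\in T}\inp{g}{x},\quad g\sim\mathbf{Normal}(0,I_n),
\qquad\text{and}\qquad \rad(T):=\sup_{x\in T}\|x\|_2 .
\]

Extending the Gaussian argument of Schechtman \cite{schechtman}, Liaw, Mehrabian, Plan and Vershynin \cite{liaw} bounded the deviation of $\|Ax\|_2$ from $\sqrt m\|x\|_2$ on $T$ by a multiple of $K^2[w(T)+\rad(T)]$. Jeong, Li, Plan and Y{\i}lmaz \cite{jlpy} lowered $K^2$ to the optimal $K\sqrt{\log K}$ and allowed a fixed left factor $B$. Their main theorem is the subject of this article.

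\begin{theorem}[{\cite[Theorem 1.1]{jlpy}}]\label{thm:main}
There is an absolute constant $C$ with the following property. Suppose $A\in\R^{m\times n}$ is isotropic and sub-Gaussian with parameter $K$, the matrix $B\in\R^{l\times m}$ is fixed, and either $\E A=0$ or $B$ is diagonal (that is, $B_{ij}=0$ for $i\ne j$). Then every bounded $T\subset\R^n$ satisfies
\[
\E\sup_{x\in T}\big|\|BAx\|_2-\|B\|_F\|x\|_2\big|\le CK\sqrt{\log K}\,\|B\|\,[w(T)+\rad(T)].
\]
Moreover, for each $u\ge0$, the inequality
\[
\sup_{x\in T}\big|\|BAx\|_2-\|B\|_F\|x\|_2\big|\le CK\sqrt{\log K}\,\|B\|\,[w(T)+u\cdot\rad(T)]
\]
fails with probability at most $3e^{-u^2}$.
\end{theorem}

As in \cite{schechtman,liaw,jlpy}, we show that the deviation has sub-Gaussian increments and then apply Talagrand's majorizing measure theorem. This is the only outside result we use, and it plays no part in the dependence on $K$. The work lies in the increments. In \cite{jlpy} they require a moment lemma, a refined Bernstein inequality, a refined Hanson-Wright inequality, and two increment lemmas, one for each hypothesis in Theorem~\ref{thm:main}. We replace this chain with two elementary statements.

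The first says that conditioning on an event keeps the coordinates of a random vector close to an orthonormal system. For an event $S$ of positive probability, let $\E_S$ be the expectation under $\P(\,\cdot\mid S)$. For a random variable or vector $U$, let $\|U\|_S:=(\E_S\|U\|_2^2)^{1/2}$ be the corresponding $L^2$ norm. Throughout the paper,
\[
L^2:=24K^2\log K .
\]

\begin{theorem}[Conditioning Inequality]\label{thm:cond}
Let $X\in\R^m$ have independent coordinates with $\E X_i^2=1$ and $\|X_i\|_{\psi_2}\le K$. Let $S$ be an event of positive probability, and define $r\ge0$ by $\P(S)=e^{-r^2/(2L^2)}$.
\begin{itemize}
\item[$\mathrm{(a)}$] We have $\sum_{i=1}^m(\|X_i\|_S-1)^2\le r^2$.
\item[$\mathrm{(b)}$] If $\E X=0$, then $X=Y+V$, where $\E_SY_iY_j=0$ for $i\ne j$ and $\|V\|_S\le r$.
\end{itemize}
\end{theorem}

By the triangle inequality in $L^2$, this yields the concentration of $\|BAx\|_2$ for a single $x$. The second statement passes from single points to increments. It involves no probability.

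\begin{lemma}[Five-Point Inequality]\label{lem:five}
For any $x,y\in\R^n$ there is a set $N$ of at most five points in the Euclidean unit ball, depending only on $x$ and $y$, such that the following holds. For every matrix $M$ with $n$ columns and every $b\ge0$, the function $Z_z:=\|Mz\|_2-b\|z\|_2$ satisfies
\[
|Z_x-Z_y|\le 10\,\|x-y\|_2\,\max_{z\in N}|Z_z| .
\]
\end{lemma}

\subsection*{Notations}
The Euclidean, Frobenius and operator norms are written $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|$. Logarithms are natural. The letter $C$ stands for an absolute constant, not always the same one.

\subsection*{Organization}
Section~\ref{sec:mgf} contains the one-dimensional estimate that produces $\sqrt{\log K}$. Section~\ref{sec:cond} compares our method with earlier ones and proves Theorem~\ref{thm:cond}. Sections~\ref{sec:vec}--\ref{sec:proof} prove Lemma~\ref{lem:five} and Theorem~\ref{thm:main}. The lower bound in Section~\ref{sec:lower} and the applications in Section~\ref{sec:apps} are not needed for the main proof. Section~\ref{sec:concl} concludes.

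\section{Moment Generating Function Bounds}\label{sec:mgf}
Suppose $\E\xi^2=1$ and $\|\xi\|_{\psi_2}\le K$. Jensen's inequality gives $e^{1/K^2}\le\E e^{\xi^2/K^2}\le2$. Hence $K^4>2$, and so $6\log K>1$ and $L^2>4$.

Part (b) of the next lemma is standard. Up to constants, part (a) is obtained in \cite[Section 2]{jlpy} by estimating all moments. We get both from the observation that $\xi^2\,d\P$ is a probability measure.

\begin{lemma}\label{lem:mgf}
Let $\E\xi^2=1$ and $\|\xi\|_{\psi_2}\le K$. Then
\begin{itemize}
\item[$\mathrm{(a)}$] $\E e^{s(\xi^2-1)}\le e^{L^2s^2/2}$ whenever $|s|\le L^{-2}$;
\item[$\mathrm{(b)}$] if $\E\xi=0$, then $\E e^{t\xi}\le e^{L^2t^2/2}$ for all $t\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
The inequality $y\le e^{y-1}$ with $y=\xi^2/(2K^2)$ gives
\[
\E\,\xi^2e^{\xi^2/(2K^2)}\le\frac{2K^2}{e}\,\E e^{\xi^2/K^2}\le\frac{4K^2}{e}\le K^6 .
\]
Apply Jensen's inequality to the measure $\xi^2\,d\P$ and the concave function $v\mapsto v^{1/(6\log K)}$. This yields
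\begin{equation}\label{eq:bias}
\E\,\xi^2e^{2\xi^2/L^2}\le e .
\end{equation}
We combine \eqref{eq:bias} with the Taylor bound $e^z\le1+z+\frac12z^2e^{|z|}$. For (a), use $\xi^2\le L^2e^{\xi^2/L^2-1}$ to get
\[
\E e^{s\xi^2}\le1+s+\frac{s^2}{2}\,\E\,\xi^4e^{\xi^2/L^2}\le1+s+\frac{L^2s^2}{2}\le e^{s+L^2s^2/2}.
\]
For (b), use $|t\xi|\le2\xi^2/L^2+L^2t^2/8$ and $e/2\le3L^2/8$ to get
\[
\E e^{t\xi}\le1+\frac{t^2}{2}\,\E\,\xi^2e^{|t\xi|}\le\Big(1+\frac{et^2}{2}\Big)e^{L^2t^2/8}\le e^{L^2t^2/2}. \qedhere
\]
\end{proof}

\section{Conditioning Inequality}\label{sec:cond}
Theorem~\ref{thm:cond} does the job that the Hanson-Wright inequality does in earlier work. We first explain the difference and then give the proof.

\subsection*{Comparison with Other Approaches}
The usual way to control $\|BX\|_2$ is to bound the moment generating function of its square. Rudelson and Vershynin \cite{rv} separate the diagonal of this quadratic form, decouple the rest, and compare it with a Gaussian chaos. Ziemann \cite{ziemann} removes the decoupling and keeps the Gaussian comparison. Both arguments lead to the factor $K^2$. To reach $K\sqrt{\log K}$, Jeong et al.\ \cite{jlpy} decouple and compare with products of Bernoulli and Gaussian variables, and then integrate out each factor. Bellec \cite{bellec} had earlier improved the variance term of the Hanson-Wright inequality under a Bernstein moment condition on $X_i^2$; estimate \eqref{eq:bias} is a condition of that kind. Our proof never estimates the moment generating function of a form with off-diagonal terms. It needs no decoupling and no comparison variables.

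The idea of proving concentration by conditioning on an event, at a cost of $\log(1/\P(S))$ in relative entropy, is due to Marton \cite{marton}. Steps 1 and 3 below are a hands-on form of the standard duality between entropy and moment generating functions and of the chain rule; see \cite[Chapters 4 and 8]{blm}. The bound on $V$ is a discrete analogue of the bound on the energy of the F\"ollmer drift \cite{lehec}. Marton's method normally goes on to couple the conditioned law with the original one. Hu \cite{hu} constructs such couplings for sub-Gaussian product measures, with a cost that depends on the dimension. The point here is that a Euclidean norm needs no coupling. It is enough that the martingale part of $X$ has orthogonal coordinates. We are not aware of an earlier use of this observation for the present problem.

\subsection*{Proof of Theorem~\ref{thm:cond}}
We test the conditioned measure against two exponentials, one for each part.

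\step{Step 1: Change of measure}
Let $W$ be a random variable with $\E_S|W|<\infty$. Jensen's inequality gives $\exp(\E_SW)\le\E_Se^W\le\E e^W/\P(S)$. Therefore
\begin{equation}\label{eq:change}
\E e^W\le1\quad\Longrightarrow\quad 2L^2\,\E_SW\le r^2 .
\end{equation}

\step{Step 2: Bounding the second moments}
Put $\rho_i:=\|X_i\|_S$ and define
\[
s_i:=\frac{1}{L^2}\cdot\frac{\rho_i-1}{\rho_i+1},\qquad
W:=\sum_{i=1}^m\Big(s_i(X_i^2-1)-\frac{L^2s_i^2}{2}\Big).
\]
The $s_i$ are constants with $|s_i|\le L^{-2}$, so $\E e^W\le1$ by Lemma~\ref{lem:mgf}(a) and independence. Then \eqref{eq:change} gives part (a):
\[
r^2\ge2L^2\,\E_SW=\sum_{i=1}^m(\rho_i-1)^2\Big(2-\frac{1}{(\rho_i+1)^2}\Big)\ge\sum_{i=1}^m(\rho_i-1)^2 .
\]

\step{Step 3: Bounding the predictable part}
Assume $\E X=0$, and let
\[
V_i:=\E_S[X_i\mid X_1,\dots,X_{i-1}],\qquad Y_i:=X_i-V_i .
\]
We take a version of $V_i$ that is a real-valued Borel function of $X_1,\dots,X_{i-1}$, so that it is also defined outside $S$. Under $\P(\,\cdot\mid S)$ the $Y_i$ are square-integrable martingale differences, hence $\E_SY_iY_j=0$ for $i\ne j$. This time put
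\[
W:=\frac{1}{L^2}\sum_{i=1}^m\Big(V_iX_i-\frac{V_i^2}{2}\Big).
\]
Under the original measure the $X_i$ are independent. Integrate out $X_m,X_{m-1},\dots,X_1$ in this order, each time using Lemma~\ref{lem:mgf}(b) with $t=V_i/L^2$. This shows $\E e^W\le1$. Since $\E_SV_iX_i=\E_SV_i^2$, we get from \eqref{eq:change} that
\[
r^2\ge2L^2\,\E_SW=\sum_{i=1}^m\E_SV_i^2=\|V\|_S^2 .
\]
This is part (b). \qed

\section{Sub-Gaussian Matrices on Sets}\label{sec:sets}
We treat one point, then two points, then an arbitrary set. An example showing sharpness closes the section.

\subsection{Concentration of Random Vectors}\label{sec:vec}
The following is \cite[Theorem 4.1]{jlpy} with an explicit constant. One argument covers both hypotheses, both tails and all deviation levels.

\begin{theorem}\label{thm:vec}
Let $X\in\R^m$ have independent coordinates with $\E X_i^2=1$ and $\|X_i\|_{\psi_2}\le K$, and let $B\in\R^{l\times m}$. If $\E X=0$ or $B$ is diagonal, then
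\[
\big\|\,\|BX\|_2-\|B\|_F\big\|_{\psi_2}\le36K\sqrt{\log K}\,\|B\| .
\]
\end{theorem}

\begin{proof}
Assume $B\ne0$, and let $S$ and $r$ be as in Theorem~\ref{thm:cond}. If $\E X=0$, take $Y$ and $V$ from part (b) of that theorem. Otherwise $B$ is diagonal, and we take $Y=X$ and $V=0$. Let $D:=\mathrm{diag}(\|Y_1\|_S,\dots,\|Y_m\|_S)$. Since $\big|\|Y_i\|_S-\|X_i\|_S\big|\le\|V_i\|_S$, Theorem~\ref{thm:cond} gives
\begin{equation}\label{eq:D}
\|V\|_S\le r\qquad\text{and}\qquad\|D-I_m\|_F\le2r .
\end{equation}
Write $B_i$ for the columns of $B$. For $i\ne j$ we have $\E_SY_iY_j=0$ in the first case and $\inp{B_i}{B_j}=0$ in the second. Either way,
\begin{equation}\label{eq:pyth}
\|BY\|_S^2=\sum_{i,j}\inp{B_i}{B_j}\E_SY_iY_j=\sum_i\|B_i\|_2^2\,\|Y_i\|_S^2=\|BD\|_F^2 .
\end{equation}
By the triangle inequality,
\[
\big|\|BX\|_S-\|B\|_F\big|\le\|BV\|_S+\|B(D-I_m)\|_F\le3r\|B\| .
\]
Now fix $t\ge0$ and let $S$ be either of the events $\{\|BX\|_2\ge\|B\|_F+t\}$ and $\{\|BX\|_2\le\|B\|_F-t\}$. If $\P(S)>0$, the left side above is at least $t$, so $r\ge t/(3\|B\|)$. Recalling that $\P(S)=e^{-r^2/(2L^2)}$, we obtain
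\[
\P\Big(\big|\|BX\|_2-\|B\|_F\big|\ge t\Big)\le2\exp\Big(-\frac{t^2}{18L^2\|B\|^2}\Big).
\]
By property (b) in Appendix~\ref{app}, the $\psi_2$-norm is at most $\sqrt{54}\,L\|B\|=36K\sqrt{\log K}\,\|B\|$.
\end{proof}

\subsection{Sub-Gaussian Increments Lemma}\label{sec:inc}
Passing to squared norms and polarizing is the device of \cite{liaw,jlpy}. There it sits inside a tail estimate on the sphere, which is afterwards extended to $\R^n$. We apply it to each realization of the matrix and to arbitrary $x$ and $y$, so no further tail estimate is needed.

\begin{proof}[\bf Proof of Lemma~\ref{lem:five}]
We may assume $x\ne y$ and, by homogeneity, $\|x\|_2+\|y\|_2=1$. Put
\[
\varepsilon:=\|x-y\|_2,\qquad h:=\frac{x-y}{\varepsilon},\qquad z_\pm:=\frac{x+y\pm h}{2},\qquad N:=\{x,y,h,z_+,z_-\}.
\]
These five points lie in the unit ball. Let $\delta:=\max_{z\in N}|Z_z|$ and $\Delta:=\|Mx\|_2-\|My\|_2$. Then
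\[
|\Delta|\le\varepsilon\|Mh\|_2\le\varepsilon(b+\delta).
\]
If $\delta\ge b$, this already gives $|Z_x-Z_y|\le|\Delta|+b\varepsilon\le3\varepsilon\delta$.

Suppose $\delta<b$. The quadratic form $q(z):=\|Mz\|_2^2-b^2\|z\|_2^2=Z_z(Z_z+2b\|z\|_2)$ satisfies $|q|\le3b\delta$ on $N$. We compute $q(x)-q(y)$ in two ways. First, with $Q:=M^TM-b^2I_n$,
\[
q(x)-q(y)=\varepsilon\inp{Q(x+y)}{h}=\varepsilon\big(q(z_+)-q(z_-)\big).
\]
Second, since $\|x\|_2+\|y\|_2=1$ and $\|Mx\|_2+\|My\|_2=b+Z_x+Z_y$,
\[
q(x)-q(y)=\Delta\,(b+Z_x+Z_y)-b^2(\|x\|_2-\|y\|_2)=b\,(Z_x-Z_y)+\Delta\,(Z_x+Z_y).
\]
Comparing the two, $b\,|Z_x-Z_y|\le\varepsilon\cdot6b\delta+2b\varepsilon\cdot2\delta=10b\varepsilon\delta$. Divide by $b>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We use Talagrand's theorem in the form given in \cite{liaw}. See \cite[Section 2.4]{talagrand} for the expectation bound and \cite[Theorem 3.2]{dirksen} for the chaining tail bound.

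\begin{theorem}[Majorizing Measure Theorem]\label{thm:mm}
Let $T\subset\R^n$ be bounded, and let $(Z_x)_{x\in T}$ be a random process with continuous paths such that $\|Z_x-Z_y\|_{\psi_2}\le\Lambda\|x-y\|_2$ for all $x,y\in T$. Then
\[
\E\sup_{x,y\in T}|Z_x-Z_y|\le C\Lambda\,w(T),
\]
and for every $u\ge1$,
\[
\P\Big(\sup_{x,y\in T}|Z_x-Z_y|>C\Lambda\,[w(T)+u\cdot\mathrm{diam}(T)]\Big)\le e^{-u^2},
\]
where $\mathrm{diam}(T)$ is the Euclidean diameter of $T$.
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $Z_x:=\|BAx\|_2-\|B\|_F\|x\|_2$ and $\kappa:=36K\sqrt{\log K}\,\|B\|$. For a unit vector $z$, the vector $X=Az$ satisfies the hypotheses of Theorem~\ref{thm:vec}. By homogeneity,
\begin{equation}\label{eq:point}
\|Z_z\|_{\psi_2}\le\kappa\|z\|_2\qquad\text{for all }z\in\R^n .
\end{equation}
Apply Lemma~\ref{lem:five} with $M=BA$ and $b=\|B\|_F$. The set $N$ is not random, so
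\[
\|Z_x-Z_y\|_{\psi_2}\le10\|x-y\|_2\sum_{z\in N}\|Z_z\|_{\psi_2}\le50\kappa\|x-y\|_2 .
\]
Thus Theorem~\ref{thm:mm} applies with $\Lambda=50\kappa$. Fix $x_0\in T$ and write
\[
\sup_{x\in T}|Z_x|\le\sup_{x,y\in T}|Z_x-Z_y|+|Z_{x_0}| .
\]
By \eqref{eq:point} and property (a) in Appendix~\ref{app}, the last term has mean at most $\kappa\,\rad(T)$, and it exceeds $u\kappa\,\rad(T)$ with probability at most $2e^{-u^2}$. Since $\mathrm{diam}(T)\le2\,\rad(T)$, we obtain the expectation bound, and the tail bound for $u\ge1$. For $u<1$ there is nothing to prove, because $3e^{-u^2}>1$.
\end{proof}

\subsection{An Example for Lower Bound}\label{sec:lower}
Scaled Bernoulli variables show that $K\sqrt{\log K}$ is the right order \cite[Proposition 4.5]{jlpy}. The proof given there integrates a lower bound on binomial tails. It is enough to look at the single event $\{X=0\}$.

\begin{prop}
Let $K\ge2$, $p:=1/(K^2\log K)$ and $m\ge1/p$. Let $X\in\R^m$ have independent coordinates with $pX_i^2\sim\mathbf{Bernoulli}(p)$. Then $\E X_i^2=1$, $\|X_i\|_{\psi_2}\le K$, and
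\[
\big\|\,\|X\|_2-\sqrt m\,\big\|_{\psi_2}\ge\tfrac{1}{\sqrt3}K\sqrt{\log K}.
\]
\end{prop}

\begin{proof}
Clearly $\E X_i^2=1$, and $\E e^{X_i^2/K^2}\le1+pK\le2$. Let $\tau$ be the norm on the left side. Since $p\le1/2$,
\[
2\ge\P(X=0)\,e^{m/\tau^2}=(1-p)^me^{m/\tau^2}\ge e^{m/\tau^2-2pm}.
\]
Hence $\tau^{-2}\le2p+(\log2)/m\le3p$.
\end{proof}

Taking $n=1$, $A=X$, $B=I_m$ and $T=\{1\}$, we see that the dependence on $K$ in the tail bound of Theorem~\ref{thm:main} is attained up to a constant.

\section{Applications}\label{sec:apps}

\subsection{Hanson-Wright Inequality}
The refined Hanson-Wright inequality \cite[Theorem 1.5]{jlpy} was not used above, but it follows from the same decomposition.

\begin{corollary}
Let $X\in\R^m$ have independent, mean zero coordinates with $\E X_i^2=1$ and $\|X_i\|_{\psi_2}\le K$. For every non-zero $H\in\R^{m\times m}$ and $t\ge0$,
\[
\P\big(|X^THX-\mathrm{tr}\,H|\ge t\big)\le2\exp\Big[-\frac{1}{L^2}\min\Big(\frac{t^2}{288\|H\|_F^2},\frac{t}{36\|H\|}\Big)\Big].
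\]
\end{corollary}

\begin{proof}
Symmetrizing $H$ preserves the form and does not increase either norm, so assume $H=H^T$. For an event $S$ of positive probability, take $r,Y,V,D$ as in the proof of Theorem~\ref{thm:vec}. Then
\[
\E_SX^THX-\mathrm{tr}\,H=\sum_iH_{ii}(D_{ii}^2-1)+2\,\E_S\inp{V}{HY}+\E_S\inp{V}{HV}.
\]
We bound each term in absolute value using \eqref{eq:D}. Since $D_{ii}^2-1=2(D_{ii}-1)+(D_{ii}-1)^2$, the first is at most $4r\|H\|_F+4r^2\|H\|$. As in \eqref{eq:pyth}, $\|HY\|_S=\|HD\|_F\le\|H\|_F+2r\|H\|$, so the second is at most $2r\|H\|_F+4r^2\|H\|$. The third is at most $r^2\|H\|$.

If $S$ is one of the two events $\{\pm(X^THX-\mathrm{tr}\,H)\ge t\}$, we get $t\le6r\|H\|_F+9r^2\|H\|$. Hence $r\ge t/(12\|H\|_F)$ or $r^2\ge t/(18\|H\|)$. Substitute into $\P(S)=e^{-r^2/(2L^2)}$ and add the two probabilities.
\end{proof}

\subsection{Random Matrices without Independent Rows}
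After \eqref{eq:point}, the proof of Theorem~\ref{thm:main} uses nothing about the distribution of the matrix. It therefore proves the following.

\begin{corollary}
Let $M$ be any random matrix with $n$ columns. Suppose $b,\kappa\ge0$ satisfy $\big\|\,\|Mz\|_2-b\,\big\|_{\psi_2}\le\kappa$ for every unit vector $z$. Then for bounded $T\subset\R^n$, the quantity $\sup_{x\in T}\big|\|Mx\|_2-b\|x\|_2\big|$ has mean at most $C\kappa[w(T)+\rad(T)]$. For each $u\ge0$, it exceeds $C\kappa[w(T)+u\cdot\rad(T)]$ with probability at most $3e^{-u^2}$.
\end{corollary}

For example, the theorem of Plan and Vershynin on matrices with independent normalized columns \cite[Theorem 1.3]{pv} follows directly from their one-point estimate \cite[Proposition 4.3]{pv}.

\section{Conclusion}\label{sec:concl}
We have proved the theorem of Jeong, Li, Plan and Y{\i}lmaz, under both of its hypotheses and with the optimal factor $K\sqrt{\log K}$, from three elementary facts and the majorizing measure theorem. The logarithm comes from Jensen's inequality for the measure $\xi^2\,d\P$. An arbitrary matrix $B$ can be handled because martingale differences are orthogonal. The increments need no separate probabilistic argument, because each of them is controlled by five values of the process.

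\appendix
\section{Properties of \texorpdfstring{$\psi_2$}{psi2}-Norm}\label{app}
As an Orlicz norm, $\|\cdot\|_{\psi_2}$ satisfies the triangle inequality and is monotone in $|\xi|$. For $a>0$, monotone convergence shows that $\|\xi\|_{\psi_2}\le a$ is equivalent to $\E e^{\xi^2/a^2}\le2$. We also used two standard facts.
\begin{itemize}
\item[(a)] If $\|\xi\|_{\psi_2}\le a$, then $\E|\xi|\le a$ and $\P(|\xi|>ua)\le2e^{-u^2}$ for $u\ge0$. These follow from Jensen's and Markov's inequalities, respectively.
\item[(b)] If $\P(|\xi|\ge t)\le2e^{-t^2/a^2}$ for all $t\ge0$, then $\|\xi\|_{\psi_2}\le\sqrt3\,a$. Indeed,
\[
\E e^{\xi^2/(3a^2)}=1+\int_0^\infty e^v\,\P(\xi^2>3a^2v)\,dv\le1+2\int_0^\infty e^{-2v}\,dv=2 .
\]
\end{itemize}

\end{document}
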